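\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\sc A note on the signs of the $n$-point functions\\ of the extended dToda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sign rule for the $n$-point functions of the topological $CP^1$ solution of the extended dispersionless Toda hierarchy, valid for every $n$. A genus-zero invariant with $m$ descendants of the identity, each of order at least $5$, and any number of descendants of the point class of positive order, has sign $(-1)^m$. The bound $5$ is optimal. With $7$ in place of $5$, the rule holds in every genus $g$ once a single insertion has order above a constant depending only on $g$. We also extend the Catalan number formulas of Lee and Tu from two points to $n$ points.
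\end{abstract}

\section{Introduction}

Lee and Tu \cite{LT} derived dispersionless Hirota (dHirota) equations for the extended dispersionless Toda (dToda) hierarchy. Extending work of Kodama and Pierce \cite{KP}, they expressed its two-point functions at the origin through Catalan and harmonic numbers. Their formulas show that each logarithmic flow contributes a minus sign. These numbers are genus-zero Gromov--Witten invariants of $CP^1$. Writing $P$ for the identity and $Q$ for the point class, the observation is the case $g=0$, $m+l=2$ of the inequality
\begin{equation}\label{rule}
(-1)^m\langle\sig_{a_1}(P)\cdots\sig_{a_m}(P)\,\sig_{b_1}(Q)\cdots\sig_{b_l}(Q)\rangle_{g,D}>0 .
\end{equation}
Throughout, the degree $D$ is the one fixed by the dimension constraint.

Many ways to compute these invariants are known. There are operator formulas \cite{OP1,OP2}, recursions for the multipoint series \cite{GOP}, a genus-zero sum over trees \cite{Z}, and matrix formulas for the stationary sector $m=0$ \cite{DYZ}. Topological recursion applies to the stationary sector \cite{NS} and extends to descendants of $P$ \cite{BN}. Less is known about signs. Stationary invariants of positive degree are nonnegative, by the correspondence with Hurwitz theory \cite{OP1}; see \cite{L} for another proof in genus zero. For $m>0$ the formulas contain terms of both signs, and the cotangent classes are not nef \cite{CL}. Asymptotics such as those of \cite{NS} keep the number of points fixed. We know of no earlier sign rule with $m>0$ that is uniform in the number of points.

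In this work we find such a rule. Assume that all $b_j\ge1$. We prove the following for all $m$ and $l$.
\begin{itemize}
\item In genus zero, (\ref{rule}) holds if all $a_i\ge5$ (Theorem \ref{sign0}).
\item This is false with $4$ in place of $5$ (Theorem \ref{sharp}).
\item In genus $g\ge1$, (\ref{rule}) holds if all $a_i\ge7$ and at least one of the $a_i,b_j$ exceeds a constant depending only on $g$ (Theorem \ref{signg}).
\end{itemize}
In particular, none of the invariants in the first and third cases vanishes. The main step is a change of unknowns that makes the string equations preserve positivity.

Section 2 recalls the hierarchy and its topological solution. Section 3 gives the genus-zero $n$-point functions in closed form. Section 4 proves the sign rule in genus zero and its optimality. Section 5 treats higher genus, and Section 6 lists what remains open.

\section{The extended dispersionless Toda hierarchy}

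Let $H_s=\sum_{j=1}^s1/j$, with $H_0=0$. The hierarchy has Lax function $L=p+v+e^up^{-1}$. Its flows $t_s$ and $\hat t_s$ are generated by $(L^s)_{\ge0}$ and $(L^s(\log L-H_s))_{\ge0}$. We use the times $x_s=s!\,t_s$ and $y_s=-\frac12s!\,\hat t_s$, and put
\[
\cF_g=\sum_{D\ge0}\Big\langle\exp\Big(\sum_{s\ge1}x_s\sig_{s-1}(Q)-\sum_{s\ge0}y_s\sig_s(P)\Big)\Big\rangle_{g,D}.
\]
Then $F=\cF_0$ is the free energy of the topological solution. For $\mathbf s=(s_1,\dots,s_n)$ and $I\subset\{1,\dots,n\}$, set
\[
G_g(\mathbf s;I)=(-1)^{|I|}\Big\langle\prod_{i\in I}\sig_{s_i}(P)\prod_{i\notin I}\sig_{s_i-1}(Q)\Big\rangle_{g,D},
\qquad \sum_i(s_i-1)=2g-2+2D .
\]
These are the derivatives of $\cF_g$ at the origin. Call $\mathbf s$ \emph{admissible} if it has an even number of even entries. Otherwise no degree $D$ exists. In the times of \cite{LT}, the $n$-point function with a hat on each $s_i$, $i\in I$, is
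\[
F_{\mathbf s;I}=(-\tfrac12)^{|I|}s_1!\cdots s_n!\,G_0(\mathbf s;I).
\]

Introduce the densities
\[
\theta_s=\sum_{a+2d=s}\frac{v^ae^{du}}{a!\,d!^2},\qquad
\hat\theta_s=\sum_{a+2d=s}\frac{v^ae^{du}}{a!\,d!^2}(2H_d-u),
\]
and let $\Phi=\sum x_s\theta_s+\sum y_s\hat\theta_s$. Put $\pa_P=-\pa_{y_0}$ and $\pa_Q=\pa_{x_1}$. We use the following standard facts; see \cite[Appendix]{DZ} and \cite{LT}. The series $v=\pa_P\pa_QF$ and $u=\pa_P^2F$ are the unique formal solution, without constant term, of the string equations
\begin{equation}\label{string}
v=\pa_u\Phi,\qquad u=\pa_v\Phi .
\end{equation}
Moreover,
\begin{equation}\label{twopt}
\pa_{x_s}\pa_PF=\theta_s,\quad \pa_{y_s}\pa_PF=\hat\theta_s,\quad
\pa_Q^2F=e^u,\quad \pa_{x_2}^2F=v^2e^u+\tfrac12e^{2u}.
\end{equation}
The last identity is the first dHirota equation of \cite{LT} with indices $(1,2)$.

Write $p_s=\pa_v\theta_s$ and $r_s=\pa_u\theta_s$, and define $\hat p_s,\hat r_s$ likewise. The next relations are the dispersionless form of Getzler's recursions, recalled in \cite{GOP}.

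\begin{proposition}\label{rec}
For $s\ge2$,
\begin{align*}
(s-1)p_s&=vp_{s-1}+2r_{s-1},& s\,r_s&=vr_{s-1}+2e^up_{s-1},\\
(s-1)\hat p_s&=v\hat p_{s-1}+2\hat r_{s-1}+2p_s,& s\,\hat r_s&=v\hat r_{s-1}+2e^u\hat p_{s-1}+2r_s .
\end{align*}
\end{proposition}

\begin{proof}
Both families of densities satisfy $\pa_v\vartheta_s=\vartheta_{s-1}$ and $\pa_u^2\vartheta_s=e^u\pa_v^2\vartheta_s$. They also satisfy
\[
s\theta_s=(v\pa_v+2\pa_u)\theta_s,\qquad s\hat\theta_s=(v\pa_v+2\pa_u)\hat\theta_s+2\theta_s .
\]
Differentiate the last two identities in $v$ and in $u$.
\end{proof}

\section{Catalan numbers and $n$-point functions}

Let $\mathcal D_I=\prod_{i\in I}(2H_{d_i}-\pa/\pa d_i)$. This operator acts on rational functions of $d_1,\dots,d_n$, with the harmonic numbers held constant. In its argument, $D$ stands for $d_1+\dots+d_n$.

\begin{theorem}\label{closed}
Let $n\ge2$, and let $\mathbf s$ be admissible with all $s_i\ge1$. If every $s_i=2k_i+1$ is odd, then
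\begin{equation}\label{odd}
G_0(\mathbf s;I)=\frac1{\prod_i k_i!^2}\prod_{i\in I}(2H_{k_i}-\pa_D)\,D^{n-3}\Big|_{D=1+\sum k_i}.
\end{equation}
Otherwise
\begin{equation}\label{gen}
G_0(\mathbf s;I)=\sum_{a,d}\frac{1}{\prod_i a_i!\,d_i!^2}\,\mathcal D_I
\sum_{|K|\ge2}(|K|-2)!\,D^{n-2-|K|}\Big(\sum_{i\in K}d_i\Big)\prod_{i\in K}d_i\prod_{j\notin K}a_j .
\end{equation}
Here $K\subset\{1,\dots,n\}$, and $a_i,d_i$ run over the nonnegative integers with $a_i+2d_i=s_i$ and $\sum a_i=n-2$.
\end{theorem}

\begin{proof}
By (\ref{string}) and (\ref{twopt}), $\pa_PF$ is the critical value of $\Phi-uv$: the two series have the same first derivatives and vanish at the origin. The usual tree expansion of a critical value gives
\[
\pa_PF=\sum_{n\ge1}\frac1{n!}\sum_T\prod_{ij\in T}(\pa_{v_i}\pa_{u_j}+\pa_{u_i}\pa_{v_j})\prod_{i=1}^n\Phi(v_i,u_i)\Big|_{v_i=u_i=0},
\]
where $T$ runs over the trees on $\{1,\dots,n\}$. We have $\sum_sz^s\theta_s=\sum_dz^{2d}e^{zv+du}/d!^2$. The series for $\hat\theta_s$ is obtained by applying $2H_d-\pa_d$ to the exponential.

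Put $Z=\sum z_i$. In positive degree, an extra insertion of $P$ multiplies the generating function by $Z$. Hence in degree $D\ge1$,
\begin{equation}\label{tree}
\sum_{\mathbf s}G_0(\mathbf s;I)z^{\mathbf s}=\frac1Z\sum_{d_1+\dots+d_n=D}\ \prod_i\frac{z_i^{2d_i}}{d_i!^2}\ \mathcal D_I\mathcal T,
\qquad \mathcal T=\sum_T\prod_{ij\in T}(z_id_j+z_jd_i).
\end{equation}

Let $\omega_i=z_iD+d_iZ$. The Laplacian of these edge weights is $\Lambda=\mathrm{diag}(\omega)-zd^t-dz^t$. By the matrix-tree theorem, every entry of its adjugate equals $\mathcal T$. Therefore
\[
ZD\,\mathcal T=\det(\Lambda+zd^t)=\Big(1-\sum_i\frac{z_id_i}{\omega_i}\Big)\prod_j\omega_j
=\frac ZD\sum_i\frac{d_i^2}{\omega_i}\prod_j\omega_j .
\]
Expanding the product gives
\[
\mathcal T=\sum_{K\ne\emptyset}Z^{|K|-1}D^{n-2-|K|}\Big(\sum_{i\in K}d_i\Big)\prod_{i\in K}d_i\prod_{j\notin K}z_j .
\]

Consider the terms with $|K|\ge2$. The coefficient of $z^a$ in $Z^{|K|-2}\prod_{j\notin K}z_j$ is $(|K|-2)!\prod_{j\notin K}a_j/\prod_i a_i!$, where $\sum a_i=n-2$. This gives the right side of (\ref{gen}). Some $a_i$ is zero, so these terms contribute only when some $s_i$ is even.

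The term $K=\{i\}$ is $d_i^2D^{n-3}\prod_{j\ne i}z_j$. It contributes nothing when $d_i=0$. For $d\ge1$ we have
\[
\frac{(2H_d-\pa_d)(d^2f)}{d!^2}=\frac{(2H_{d-1}-\pa_d)f}{(d-1)!^2}.
\]
So we may shift $d_i$ by one, which leaves a factor $z_i$ times an expression independent of $i$. The sum over $i$ cancels $1/Z$ and gives (\ref{odd}). These terms contribute only when all $s_i$ are odd.
\end{proof}

Let $C_k$ be the $k$-th Catalan number, and put
\[
\beta_{2k+1}=(2k+1)(k+1)C_k,\qquad \beta_{2k}=k(k+1)C_k,\qquad h_s=H_{\lfloor s/2\rfloor}+H_{\lfloor(s-1)/2\rfloor}.
\]

\begin{corollary}\label{catalan}
If, in Theorem \ref{closed}, none or two of the $s_i$ are even, then
\[
F_{\mathbf s;I}=\prod_{i=1}^n\beta_{s_i}\prod_{i\in I}\frac{\pa_D-h_{s_i}}2\;D^{n-3}\Big|_{D=1+\frac12\sum(s_i-1)} .
\]
\end{corollary}

\begin{proof}
The first case is (\ref{odd}). If only $s_1$ and $s_2$ are even, then $a=(0,0,1,\dots,1)$ in (\ref{gen}), and $K\supset\{1,2\}$. Let $e_j$ be the elementary symmetric functions of $d_3,\dots,d_n$. The sum over $K$ telescopes:
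\[
d_1d_2D^{n-4}\sum_{j\ge0}\big(j!\,e_jD^{1-j}-(j+1)!\,e_{j+1}D^{-j}\big)=d_1d_2D^{n-3}.
\]
Finally, $(2H_d-\pa_d)(d\,f)=d\,(h_{2d}-\pa_d)f$.
\end{proof}

For $n=2$ this recovers the formulas of \cite{KP,LT} with nonzero indices. The case with $I=\emptyset$ and all $s_i$ odd is in \cite{NS}. An analogue of (\ref{gen}) for planar maps with odd degrees is given in \cite{BGM}.

The corollary shows that (\ref{rule}) needs hypotheses. For example,
\[
\langle\sig_3(P)^9\rangle_{0,10}=(\pa_D-2)^9D^6\big|_{D=10}=1999360>0 .
\]
Also, $\langle\sig_{2k+1}(P)\sig_0(Q)^l\rangle_0>0$ whenever $l-2>2(k+1)H_k$. So the condition $b_j\ge1$ cannot be dropped, however large the $a_i$ are.

\section{Signs of the $n$-point functions}

For real power series in the times, $f\succeq f'$ means that every coefficient of $f-f'$ is nonnegative. We write $|f|$ for the series of absolute values of the coefficients. Put
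\[
\xi=ue^{-u},\qquad \zeta=ve^{-u},\qquad \la=e^{u/2},\qquad w=\zeta\la,\qquad W=w^2=\zeta v,
\]
and define
\[
\gamma_s=\tfrac1{20}+2(H_s-H_5),\qquad s\ge5 .
\]

\begin{proposition}\label{cone}
Let $u,v$ be power series without constant term such that
\begin{equation}\label{H}
\xi\succeq0,\qquad \zeta\succeq0,\qquad 3u-W\succeq0 .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] $u\succeq\xi$, and $ue^{\alpha u}\preceq(1+1/\alpha)e^{\alpha u}$ for $\alpha>0$. In particular $We^u\preceq6e^u$.
\item[(b)] For $s\ge2$, the series $e^{-u}p_s$, $e^{-u}r_s$ and $3p_s-\zeta r_s$ are $\succeq0$.
\item[(c)] For $s\ge5$, put $\tilde p_s=\hat p_s-\gamma_sp_s$ and $\tilde r_s=\hat r_s-\gamma_sr_s$. The series $e^{-u}\tilde p_s$, $e^{-u}\tilde r_s$, $\la^{4-s}\tilde p_s$, $\la^{3-s}\tilde r_s$ and $3\hat p_s-\zeta\hat r_s$ are $\succeq0$.
\end{enumerate}
If (\ref{H}) holds only up to degree $N$ in the times, then so do the conclusions.
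\end{proposition}

\begin{proof}
(a) The series $u=\sum_{n\ge1} n^{n-1}\xi^n/n!$ is the tree function of $\xi$. Thus $u\succeq\xi$, and $e^{\alpha u}$ has nonnegative coefficients as a series in $\xi$. Since $du/d\xi=e^u/(1-u)$,
\[
\frac{d}{d\xi}\Big[\Big(1+\frac1\alpha-u\Big)e^{\alpha u}\Big]=\alpha e^{(\alpha+1)u}.
\]
The bracket is positive at $\xi=0$, which proves (a).

(b) Both $p_s$ and $r_s$ are positive combinations of the monomials $v^ae^{du}=\zeta^ae^{(a+d)u}$ with $a+d\ge1$. This gives the first two claims. By Proposition \ref{rec},
\[
s(3p_s-\zeta r_s)=3p_s+vp_{s-1}+(6-W)r_{s-1}.
\]
The right side is $\succeq0$, because $(6-W)e^u\succeq0$ and $e^{-u}r_{s-1}\succeq0$. For $s=2$ we use $p_1=1$ and $r_1=0$.

(c) We start with $s=5$, where
\[
\hat\theta_5=\tfrac14(3-u)ve^{2u}+\tfrac16(2-u)v^3e^u-\tfrac1{120}uv^5 .
\]
Let $m_j=W^je^{\alpha u}=\zeta^{2j}e^{(\alpha+j)u}$. By (a) and (\ref{H}),
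\[
um_j\preceq\Big(1+\frac1{\alpha+j}\Big)m_j,\qquad m_{j+1}\preceq3um_j .
\]
For $\alpha=1$ this gives $m_1\preceq6m_0$ and $m_2\preceq\frac92m_1$. Hence
\begin{align*}
e^{-u}\hat p_5&=\tfrac{3-u}4m_0+\tfrac{2-u}2m_1-\tfrac u{24}m_2\succeq\tfrac14m_0+\tfrac14m_1-\tfrac1{18}m_2\succeq\tfrac14m_0,\\
e^{-u}p_5&=\tfrac14m_0+\tfrac12m_1+\tfrac1{24}m_2\preceq\tfrac{35}8m_0 .
\end{align*}
For $\alpha=2$ it gives $m_1\preceq\frac92m_0$ and $m_2\preceq4m_1$. Hence
\begin{align*}
e^{-u}\hat r_5&=\zeta\big(\tfrac{5-2u}4m_0+\tfrac{1-u}6m_1-\tfrac1{120}m_2\big)\succeq\zeta\big(\tfrac12m_0-\tfrac4{45}m_1\big)\succeq\tfrac1{10}\zeta m_0,\\
e^{-u}r_5&=\zeta\big(\tfrac12m_0+\tfrac16m_1\big)\preceq\tfrac54\zeta m_0,\\
3\hat p_5-\zeta\hat r_5&=\tfrac{9-3u}4m_0+\big(\tfrac74-u\big)m_1-\tfrac{4-u}{24}m_2+\tfrac1{120}m_3\\
&\succeq\tfrac98m_0+\tfrac5{12}m_1-\tfrac16m_2\succeq\tfrac98m_0-\tfrac14m_1\succeq0 .
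\end{align*}
Since $\gamma_5=1/20$, this proves (c) for $s=5$.

For $s\ge6$, Proposition \ref{rec} and $\gamma_s-\gamma_{s-1}=2/s$ give
\[
(s-1)\tilde p_s=w\la\,\tilde p_{s-1}+2\tilde r_{s-1}+\tfrac2sp_s,\qquad
s\,\tilde r_s=w\la\,\tilde r_{s-1}+2\la^2\tilde p_{s-1}.
\]
The series $\la^{1-s}p_s$ is a polynomial in $w$ with nonnegative coefficients. By induction, $\la^{4-s}\tilde p_s\succeq0$ and $\la^{3-s}\tilde r_s\succeq0$. For $s\ge6$ these imply the first two claims. The last claim follows from
\[
s(3\hat p_s-\zeta\hat r_s)=3\hat p_s+v\hat p_{s-1}+(6-W)\hat r_{s-1}+2(3p_s-\zeta r_s).
\]

We used only sums, products and substitution into series with nonnegative coefficients. The argument therefore remains valid up to any fixed degree.
\end{proof}

We can now prove the main theorem in genus zero.

\begin{theorem}\label{sign0}
Let $n\ge1$ and let $\mathbf s$ be admissible. Suppose that $s_i\ge5$ for $i\in I$ and $s_i\ge2$ for $i\notin I$. Then
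\[
G_0(\mathbf s;I)\ \ge\ \Big(\prod_{i\in I}\gamma_{s_i}\Big)G_0(\mathbf s;\emptyset)\ >\ 0 .
\]
\end{theorem}

\begin{proof}
Set $x_1=y_0=\dots=y_4=0$. The equations (\ref{string}) give
\begin{align*}
\xi&=\sum x_se^{-u}p_s+\sum y_se^{-u}\hat p_s,\\
\zeta&=\sum x_se^{-u}r_s+\sum y_se^{-u}\hat r_s,\\
3u-W&=\sum x_s(3p_s-\zeta r_s)+\sum y_s(3\hat p_s-\zeta\hat r_s).
\end{align*}
Every term on the right carries a time as a factor. By Proposition \ref{cone}, if (\ref{H}) holds up to degree $N$, then it holds up to degree $N+1$. Thus (\ref{H}) holds, and so does the whole proposition. In particular,
\begin{equation}\label{lower}
\xi\succeq\sum(x_s+\gamma_sy_s)e^{-u}p_s,\qquad \zeta\succeq\sum(x_s+\gamma_sy_s)e^{-u}r_s .
\end{equation}

Let $u^\circ,\xi^\circ,\zeta^\circ$ be the solution in which $y$ is replaced by $0$ and $x_s$ by $x_s+\gamma_sy_s$. It satisfies (\ref{lower}) with equality. The functions $e^{-u}p_s$, $e^{-u}r_s$ and $e^u$ have nonnegative coefficients as series in $\xi$ and $\zeta$. Induction on the degree gives $\xi\succeq\xi^\circ\succeq0$ and $\zeta\succeq\zeta^\circ\succeq0$, and therefore $e^u\succeq e^{u^\circ}$. As $e^u=\pa_Q^2F$, this says that
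\[
G_0(\mathbf s,1,1;I)\ge\Big(\prod_{i\in I}\gamma_{s_i}\Big)D^2G_0(\mathbf s;\emptyset)\ge0 .
\]
Here $D\ge1$, and the divisor equation reads
\[
D\,G_0(\mathbf s;I)=G_0(\mathbf s,1;I)+\sum_{i\in I}G_0(\mathbf s;I\setminus\{i\}).
\]
Apply it to $(\mathbf s,1)$ and then to $\mathbf s$, each time by induction on $|I|$. This gives $D^2G_0(\mathbf s;I)\ge G_0(\mathbf s,1,1;I)$, which proves the first inequality.

For strictness, keep only the monomials with $a\le1$ in (\ref{lower}). We get $\zeta\succeq Y$ and $\xi\succeq X+\zeta Y'$. Here $X$ is a linear form with a positive coefficient for every remaining time of odd index, and $Y,Y'$ are such forms for the even indices. Hence
\begin{equation}\label{all}
e^u\succeq e^{X+YY'},\qquad e^u(1+\zeta)\succeq e^{X+YY'}(1+Y).
\end{equation}
The first series contains every admissible monomial, so $G_0(\mathbf s;\emptyset)>0$. We note for later that the second contains every monomial.
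\end{proof}

\begin{theorem}\label{sharp}
There are infinitely many $m$ with $(-1)^m\langle\sig_4(P)^m\sig_1(Q)^2\rangle_0<0$. Thus $5$ cannot be replaced by $4$ in Theorem \ref{sign0}.
\end{theorem}

\begin{proof}
Keep only the time $y=y_4$. By (\ref{twopt}), these numbers have the exponential generating function $\Theta(y)=e^{2u}(W+\frac12)$. We show that $\Theta$ continues to a bounded nonconstant analytic function on $[0,\infty)$.

The string equations are $u=y\hat p_4$ and $v=y\hat r_4$, where
\[
\hat p_4=\la^3w\,\delta,\qquad \delta=2-u-\tfrac16uW,\qquad
\hat r_4=\la^4\big(\tfrac{5-2u}4+\tfrac{1-u}2W-\tfrac1{24}W^2\big).
\]
Eliminating $y$ gives
\[
f(u,W):=uW^2-4(u^2-3u+4)W+2u(5-2u)=0 .
\]
For $0<u\le2$ we have $f(u,0)>0$ and $f(u,2)=-12u^2+38u-32<0$. So there is a unique root $W(u)\in(0,2)$. It is analytic in $u$, and $W\sim5u/8$ as $u\to0$.

Let $u_*\in(0,2)$ be the first zero of $\delta$. For $0<u<u_*$, put $w=\sqrt W$, $v=w\la$ and $y=u/\hat p_4$. This is a curve of solutions. It starts at $(u,v,y)=(0,0,0)$, and $y\to\infty$ as $u\to u_*$. On it, the Jacobian of the equations with respect to $(u,v)$ is
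\[
(1-y\hat r_3)^2-y^2e^u\hat p_3^{\,2}=\frac{WB^2-u^2E^2}{W\delta^2},
\qquad B=2-2u+u^2,\quad E=2-u-\tfrac12uW .
\]
We claim that it is positive.

Let $0<u\le1$. Using $f=0$ to remove $W^2$, we find
\[
WB^2-u^2E^2=(1-u)(2+u^2)B\,W-\tfrac12u^2(8-8u-3u^2+2u^3).
\]
The equation $f=0$ also gives $W\ge u(5-2u)/(2(u^2-3u+4))$. With $t=1-u$, it follows that
\begin{align*}
\frac{u^2-3u+4}{u}\,(WB^2-u^2E^2)&\ge10-40u+56u^2-33u^3+9u^4-u^5\\
&=\big(1-2t-\tfrac32t^2\big)^2+t^3+\tfrac74t^4+t^5>0 .
\end{align*}

Let $1\le u<u_*$. The concave function $f(u,\frac9{16})=-\frac{25}4u^2+\frac{4369}{256}u-9$ is positive at $u=1$ and at $u=2$. So $W>\frac9{16}$. Since $B\ge1$,
\[
wB+\tfrac12u^2W>\tfrac34+\tfrac9{32}>u(2-u),
\]
that is, $wB>uE$. On the other hand, $\delta>0$, $w<\frac32$ and $B\ge\frac12u^2$ give $-uE<\frac13u^2W<wB$. This proves the claim.

Consequently $dy/du\ne0$ on the curve, and $u,v$ are analytic functions of $y\in(0,\infty)$. Near $y=0$ they agree with the power series solution, by the implicit function theorem. Thus $\Theta$ is analytic on $[0,\infty)$, and $\frac12<\Theta<\frac52e^4$ for $y>0$, while $\Theta(0)=\frac12$.

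Suppose that only finitely many Taylor coefficients of $\Theta$ were negative. Then $\Theta$ would be entire, by Pringsheim's theorem \cite[Theorem IV.6]{FS}. Being bounded on $[0,\infty)$, it would be a polynomial, and hence constant. This is a contradiction.
\end{proof}

\section{The topological $CP^1$ model in higher genus}

Fix $g\ge1$. In this section we keep only the times $x_s$ with $s\ge2$ and $y_s$ with $s\ge7$, so Proposition \ref{cone} applies to $u$ and $v$. The letter $C$ denotes positive constants that depend only on $g$. For a function $\vartheta(v,u)$ put
\[
\vartheta_k^\pm=\la^{k-1}\pa_v^k(\pa_u\vartheta\pm\la\,\pa_v\vartheta),
\]
and let $\tau_k^\pm=\Phi_k^\pm$. We first put Givental's formula in the form that we need.

\begin{proposition}\label{giv}
There are series $\kappa_k^\pm$, $k\ge2$, with the following properties. The difference $\kappa_k^\pm-\tau_k^\pm$ is a constant linear combination of $1$ and the $\tau_j^+,\tau_j^-$ with $1\le j<k$. In particular,
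\[
\kappa_2^\pm=\tau_2^\pm\pm\tfrac1{16}(1+\tau_1^\pm-2\tau_1^\mp).
\]
Let $(\pa,\vartheta)$ be $(\pa_{x_s},\theta_s)$ or $(\pa_{y_s},\hat\theta_s)$. Then $\la^{2g-2}\pa\cF_g$ is a finite linear combination, with coefficients depending only on $g$, of terms
\begin{equation}\label{term}
\frac{\vartheta_k^{\epsilon}\,\kappa_{k_1}^{\epsilon_1}\cdots\kappa_{k_l}^{\epsilon_l}}{(1-\tau_1^+)^{n_+}(1-\tau_1^-)^{n_-}},
\qquad k,n_\pm\ge0,\quad k_j\ge2,\quad n_++n_-=2g-1+l .
\end{equation}
Their \emph{level} $k+\sum(k_j-1)$ is at most $3g-2$. The part of level $3g-2$ is
\begin{equation}\label{top}
\sum_{\epsilon=\pm1}(2\epsilon)^{g-1}\sum_{l,k,k_j}\frac1{l!}
\Big(\int_{\overline{\mathcal M}_{g,l+1}}\psi_0^k\psi_1^{k_1}\cdots\psi_l^{k_l}\Big)
\frac{\vartheta_k^\epsilon\,\kappa_{k_1}^\epsilon\cdots\kappa_{k_l}^\epsilon}{(1-\tau_1^\epsilon)^{2g-1+l}} .
\end{equation}
\end{proposition}

\begin{proof}
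Let $\Omega_{g,n}$ be the Gromov--Witten classes on $\overline{\mathcal M}_{g,n}$, shifted to the point $vP+uQ$. Put $V_\vartheta(z)=\sum_{k\ge0}z^k\pa_v^k(\pa_u\vartheta\,P+\pa_v\vartheta\,Q)$ and $T(z)=V_\Phi(z)-vP-uQ$. The ancestor--descendant relation \cite{KM,G} gives
\[
\pa\cF_g=\sum_{n\ge0}\frac1{n!}\int_{\overline{\mathcal M}_{g,n+1}}\Omega_{g,n+1}\big(V_\vartheta(\psi_0),T(\psi_1),\dots,T(\psi_n)\big).
\]
By (\ref{string}), $T(0)=0$.

The idempotents of the quantum product are $e_\pm=\frac12(P\pm\la^{-1}Q)$, and $\eta(e_\pm,e_\pm)^{-1}=\pm2\la$ for the Poincar\'e pairing $\eta$. In this basis the $z^k$ coefficient of $V_\vartheta$ has components $\la^{1-k}\vartheta_k^\pm$. By the Givental--Teleman theorem \cite{G,T}, as stated in \cite{PPZ}, $\Omega_{g,n}$ is a sum over stable graphs with the following weights.
\begin{itemize}
\item A vertex of genus $h$ with label $\epsilon$ has weight $(2\epsilon\la)^{h-1}$. It carries any number of extra legs $\psi(1-R^{-1}(\psi))P$, which are then forgotten.
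\item A leg carries $R^{-1}(\psi)$.
\item An edge carries $(\eta^{-1}-R^{-1}(\psi)\eta^{-1}R^{-1}(\psi')^t)/(\psi+\psi')$.
\end{itemize}
The series $R=\sum R_kz^k$ is determined by $R_0=1$ and $[R_{k+1},\mathcal U]=(k+\mu)R_k$. Here $\mathcal U=\mathrm{diag}(v+2\la,v-2\la)$ and $\mu e_\pm=-\frac12e_\mp$. Hence $\la^kR_k$ is a constant matrix, and
\[
R_1=\frac1{16\la}\begin{pmatrix}-1&2\\-2&1\end{pmatrix}.
\]

At each vertex, the extra legs and the legs carrying $T$ combine into
\[
K(z)=zP+R^{-1}(z)\big(T(z)-zP\big).
\]
This series has no constant term, and its linear coefficient has components $\tau_1^\pm$. For $k\ge2$, define $\la^{1-k}\kappa_k^\pm$ to be the components of its $z^k$ coefficient. The stated properties of $\kappa_k^\pm$ follow.

Since $K(0)=0$, a genus-zero vertex with fewer than three other half-edges contributes nothing, for dimension reasons. So only the finitely many stable graphs of genus $g$ with one leg remain. Consider a vertex of genus $h$ with $n$ half-edges and $l'$ factors $\kappa$. The dilaton equation sums its linear insertions to $(1-\tau_1^\epsilon)^{-(2h-2+n+l')}$. These exponents add up to $2g-1+l$.

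Let the graph have $e$ edges. The degrees of the $\psi$-classes on the half-edges and the numbers $k_j-1$ add up to $3g-2-e$. So the level is at most $3g-2$. Equality requires $e=0$ and the constant term of $R^{-1}$ on the leg, and this gives (\ref{top}). Finally, the total power of $\la$ is $(g-1-e)+1-(3g-2-e)=2-2g$.
\end{proof}

Let $\iota$ be the involution that multiplies $x_s$ and $y_s$ by $(-1)^{s-1}$. It does not change $|f|$. The densities of index $s$ have parity $(-1)^s$ in $v$, so $\iota u=u$ and $\iota v=-v$. For $\vartheta=\theta_s$ or $\hat\theta_s$ we get
\begin{equation}\label{iota}
\iota\tau_k^+=(-1)^{k-1}\tau_k^-,\qquad \iota\kappa_2^+=-\kappa_2^-,\qquad \iota\vartheta_k^+=(-1)^{s-k}\vartheta_k^- .
\end{equation}

\begin{proposition}\label{est}
\begin{enumerate}
\item[(a)] $\tau_1^+\succeq0$, $\tau_2^+\succeq0$, and $\kappa_2^+\succeq\frac1{16}(1+\tau_1^++\tau_2^+)$.
\item[(b)] For $2\le k\le3g-1$ there are series $\rho_k^+\succeq0$ such that, with $\rho_k^-=(-1)^{k-1}\iota\rho_k^+$,
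\[
|\kappa_k^\pm-\rho_k^\pm|\preceq C\sum_{2\le j<k}\rho_j^+ .
\]
\item[(c)] Let $\vartheta=\theta_s$ or $\hat\theta_s$, with $s$ large in terms of $g$, and let $0\le k\le3g-2$. Every monomial has a positive coefficient in $\la^{2-2g}\vartheta_k^+$, and
\[
\la^{2-2g}\vartheta_k^+\preceq\frac{12}s\,\la^{2-2g}\vartheta_{k+1}^+ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q_j=r_j+\la p_j$ and $\hat q_j=\hat r_j+\la\hat p_j$, with value $0$ for $j<0$. Then
\[
\tau_k^+=\la^{k-1}\Big(\sum x_sq_{s-k}+\sum y_s\hat q_{s-k}\Big).
\]
For $j\ge2$, the series $\la^{-j}q_j$ is a polynomial in $w$ with nonnegative coefficients, and its constant and linear terms are positive. By Proposition \ref{cone}(c), $\la^{3-j}(\hat q_j-\gamma_jq_j)\succeq0$ for $j\ge5$.

(a) The first two claims follow at once. By Propositions \ref{rec} and \ref{cone},
\[
j\,r_j=e^u(\zeta r_{j-1}+2p_{j-1})\preceq5e^up_{j-1},\qquad j\ge2 .
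\]
For $j\ge6$, we also have $p_{j-1}\preceq20\hat p_{j-1}$, and so
\[
j\,\hat r_j\preceq5e^u\hat p_{j-1}+2r_j\preceq\big(5+\tfrac{200}j\big)e^u\hat p_{j-1}\preceq7j\,e^u\hat p_{j-1}.
\]
Therefore $\tau_1^-\preceq\pa_u\pa_v\Phi\preceq7e^u\pa_v^3\Phi\preceq7\tau_2^+$. It follows that
\[
\kappa_2^+-\tfrac1{16}(1+\tau_1^++\tau_2^+)=\tfrac{15}{16}\tau_2^+-\tfrac18\tau_1^-\succeq0 .
\]

(b) Put $\rho_2^+=\kappa_2^+$. For $k\ge3$, obtain $\rho_k^+$ from $\tau_k^+$ by omitting the terms $y_s\la^{k-1}\hat q_{s-k}$ with $7\le s<k+5$. Then $\rho_k^+\succeq0$.

There are finitely many omitted terms, and each is $y_s\la^{s-1}$ times a polynomial in $u$ and $w$. Since $u\la^2\preceq2\la^2$ and $W\la^2\preceq6\la^2$, its absolute value is $\preceq Cy_s\la^{s-1}(1+w)$. In turn,
\[
y_s\la^{s-1}(1+w)\preceq Cy_s\la\,\hat q_{s-2}\preceq C\tau_2^+ .
\]
Thus $|\tau_k^\pm-\rho_k^\pm|\preceq C\rho_2^+$. The claim now follows from (a), (\ref{iota}) and the form of $\kappa_k^\pm-\tau_k^\pm$.

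(c) Let $U_j=\la^{3-j}q_j$ if $\vartheta=\theta_s$, and $U_j=\la^{3-j}\hat q_j$ if $\vartheta=\hat\theta_s$. Then
\[
\la^{2-2g}\vartheta_k^+=\la^{s-2g-2}U_{s-k}.
\]
For $j\ge9$ we have $\gamma_j\ge1$, so $U_j\succeq\la^{3-j}q_j$. The latter dominates a positive multiple of $e^u(1+\zeta)$. The first claim follows from (\ref{all}).

Proposition \ref{rec} gives
\[
j\,r_j+(j-1)\la p_j=(w+2)\la q_{j-1},\qquad
j\,\hat r_j+(j-1)\la\hat p_j=(w+2)\la\hat q_{j-1}+2q_j .
\]
In both cases, for $j\ge9$,
\[
(j-3)U_j\preceq(w+2)U_{j-1}\preceq jU_j .
\]
Since $W\la^2\preceq6\la^2$, we have $\la^2w(w+2)\preceq3\la^2(w+2)$. Hence, for $j\ge12$,
\[
\la^2wU_j\preceq\frac{3j}{j-3}\la^2U_j\preceq4\la^2U_j .
\]
So $(j-3)\la^2U_j\preceq6\la^2U_{j-1}$ for $j\ge13$. Take $j=s-k$ and multiply by $\la^{s-2g-4}$.
\end{proof}

\begin{theorem}\label{signg}
For every $g\ge1$ there is a constant $A_g$ with the following property. Let $n\ge1$ be arbitrary and let $\mathbf s$ be admissible. Suppose that $s_i\ge7$ for $i\in I$, that $s_i\ge2$ for $i\notin I$, and that $\max_is_i\ge A_g$. Then $G_g(\mathbf s;I)>0$.
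\end{theorem}

\begin{proof}
Let $s=\max_i s_i$, and let $(\pa,\vartheta)$ belong to an insertion of this index. Up to a positive factor, $G_g(\mathbf s;I)$ is the coefficient in $\pa\cF_g$ of the monomial $\mathfrak m$ formed by the other insertions. Admissibility means that $\iota\mathfrak m=(-1)^{s-1}\mathfrak m$.

Let $M$ be $\la^{2-2g}$ times the part $\epsilon=1$ of (\ref{top}), with each $\kappa^+$ replaced by $\rho^+$. All the integrals of level $3g-2$ in (\ref{top}) are positive, as is well known from the Witten--Kontsevich recursion \cite{K,DVV}. By Proposition \ref{est}, every term of $M$ is $\succeq0$. The term with $l=0$ contains $\mathfrak m$, so $[\mathfrak m]M>0$.

By (\ref{iota}), the same expression for $\epsilon=-1$ equals $(-1)^{s-1}\iota M$. Write
\[
\pa\cF_g=M+(-1)^{s-1}\iota M+\mathcal E .
\]
The first two terms have the same coefficient of $\mathfrak m$.

The remainder $\mathcal E$ is $\la^{2-2g}$ times a sum of two kinds of terms. The first are the terms (\ref{term}) of level less than $3g-2$. The second are the terms of (\ref{top}) that contain a factor $\kappa_k^\pm-\rho_k^\pm$. By Proposition \ref{est}(b), bounding such a factor lowers the level and does not change $l$. Also, $|(1-\tau_1^-)^{-1}|=(1-\tau_1^+)^{-1}$. Hence $|\mathcal E|$ is dominated by $C$ times the sum of the series
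\[
\la^{2-2g}\,\vartheta_k^+\,\rho_{k_1}^+\cdots\rho_{k_l}^+\,(1-\tau_1^+)^{-(2g-1+l)}
\]
of level less than $3g-2$.

In each of these, use Proposition \ref{est}(c) to raise $k$ until the level is $3g-2$. For $s\ge12$ this gains at least a factor $12/s$. The resulting series occurs in $M$ with a positive coefficient that depends only on $g$. Therefore $|\mathcal E|\preceq(C/s)M$, and
\[
[\mathfrak m]\,\pa\cF_g\ge(2-C/s)\,[\mathfrak m]M .
\]
The right side is positive once $s$ is large in terms of $g$ alone.
\end{proof}

The constant $A_g$ must depend on $g$. Put $S(z)=\sinh(z/2)/(z/2)$. Pandharipande \cite{P} derived from the Toda equation, proved in \cite{OP2}, that
\[
\sum_{g\ge0}z^{2g}\langle\sig_{2g+1}(P)\rangle_{g,1}=2S(z)\big(\log S(z)-1\big).
\]
As a function of $z^2$, this has radius of convergence $4\pi^2$ and is regular on the positive axis. By Pringsheim's theorem, infinitely many of its coefficients are positive. So $A_g>2g+1$ for infinitely many $g$.

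\section{Concluding remarks}

The signs found in \cite{LT} for two points persist for any number of points, provided that the logarithmic flows have index at least $5$ and the ordinary flows have index at least $2$. Neither bound can be lowered. In higher genus they persist for logarithmic flows of index at least $7$, as soon as one index is large.

Two questions remain in higher genus. First, our proof does not cover the logarithmic indices $5$ and $6$. The bound $7$ enters through Proposition \ref{est}(a), and we do not claim that it is optimal. Second, we have not estimated $A_g$ from above, and its true growth is not determined here.

Finally, Lee and Tu asked for a geometric meaning of the logarithmic two-point functions. Theorem \ref{sign0} gives a range in which the signed $n$-point functions are all positive, so one may ask for a family of weighted covers or ribbon graphs that they count. Theorem \ref{sharp} shows that no such count with positive weights can include $\sig_4(P)$ as well.

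\begin{thebibliography}{99}
\bibitem{BN} G. Borot and P. Norbury, Loop equations for Gromov--Witten invariants of $\mathbb P^1$, arXiv:1905.01890.
\bibitem{BGM} J. Bouttier, E. Guitter and G. Miermont, On quasi-polynomials counting planar tight maps, arXiv:2203.14796.
\bibitem{CL} A. Cela and Y. Q. Liu, On positivity of $\psi$-classes on spaces of stable maps, arXiv:2612.36845.
\bibitem{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde, Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity, Nucl. Phys. B 348 (1991).
\bibitem{DYZ} B. Dubrovin, D. Yang and D. Zagier, Gromov--Witten invariants of the Riemann sphere, Pure Appl. Math. Q. 16 (2020).
\bibitem{DZ} B. Dubrovin and Y. Zhang, Virasoro symmetries of the extended Toda hierarchy, Commun. Math. Phys. 250 (2004); arXiv:math/0308152.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
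\bibitem{GOP} E. Getzler, A. Okounkov and R. Pandharipande, Multipoint series of Gromov--Witten invariants of $CP^1$, arXiv:math/0207106.
\bibitem{G} A. Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001).
\bibitem{KP} Y. Kodama and V. U. Pierce, Combinatorics of dispersionless integrable systems and universality in random matrix theory, Commun. Math. Phys. 292 (2009).
\bibitem{K} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, Commun. Math. Phys. 147 (1992).
\bibitem{KM} M. Kontsevich and Yu. Manin, Relations between the correlators of the topological sigma-model coupled to gravity, Commun. Math. Phys. 196 (1998).
\bibitem{LT} N.-C. Lee and M.-H. Tu, A note on the extended dToda hierarchy, arXiv preprint, December 2011.
\bibitem{L} V. Lysov, Landau--Ginzburg--Saito theory for descendant Gromov--Witten theory on projective line, arXiv:2505.02556.
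\bibitem{NS} P. Norbury and N. Scott, Gromov--Witten invariants of $\mathbb P^1$ and Eynard--Orantin invariants, arXiv:1106.1337.
\bibitem{OP1} A. Okounkov and R. Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, Ann. of Math. 163 (2006).
\bibitem{OP2} A. Okounkov and R. Pandharipande, The equivariant Gromov--Witten theory of $\mathbf P^1$, Ann. of Math. 163 (2006).
\bibitem{P} R. Pandharipande, The Toda equations and the Gromov--Witten theory of the Riemann sphere, arXiv:math/9912166.
\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, Relations on $\overline{\mathcal M}_{g,n}$ via 3-spin structures, J. Amer. Math. Soc. 28 (2015); arXiv:1303.1043.
\bibitem{T} C. Teleman, The structure of 2D semi-simple field theories, Invent. Math. 188 (2012).
\bibitem{Z} A. Zinger, The genus 0 Gromov--Witten invariants of projective complete intersections, arXiv:1106.1633.
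\end{thebibliography}

\end{document}
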